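\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hOmega}{\widehat{\Omega}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The PushTASEP with a reflecting bond]
{The multispecies PushTASEP with a reflecting bond:
Macdonald polynomials for all $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At $q=1$, the ASEP polynomials $F_\eta(x_1,\dots,x_n;q,t)$ are the stationary
weights of an inhomogeneous multispecies PushTASEP on a ring, and the Macdonald
polynomial is its partition function. We construct a particle system with this
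property for every $0\le q\le1$ and $0\le t<1$. It is a multiline process in
which the $x_j$ enter only as the mean waiting times of clocks at the sites.
Its bottom row obeys the PushTASEP rule exactly, except at one bond, which a
particle of species $a$ crosses with probability $q^{a-1}$. A particle that
fails to cross is reflected and interacts with the hidden rows. We derive a
master equation for the ASEP polynomials at general $q$, and prove two
impossibility results which show that hidden variables are needed in general
once $q<1$.
\end{abstract}

\maketitle

\section{Introduction}

The Macdonald polynomial $P_\lambda(x_1,\dots,x_n;q,t)$ is the sum of the ASEP
polynomials $F_\eta(x_1,\dots,x_n;q,t)$ over the permutations $\eta$ of
$\lambda$. Cantini--de Gier--Wheeler~\cite{CdGW} found a matrix product formula
for these polynomials, and showed that at $q=x_1=\dots=x_n=1$ they give the
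stationary distribution of the multispecies exclusion process on a ring.
Corteel--Mandelshtam--Williams~\cite{CMW} wrote them as sums over the multiline
diagrams of Ferrari--Martin~\cite{FM07} and Martin~\cite{Mar}.

The variables $x_j$ have since been given a dynamical meaning: they are the
inverse jump rates in an inhomogeneous PushTASEP. Ayyer--Martin~\cite{AM}
proved this for $t=0$ by extending the multiline process of~\cite{FM06}.
General $t$ was treated by Ayyer--Martin--Williams~\cite{AMW} and by
Aggarwal--Nicoletti--Petrov~\cite{ANP}. Later work includes another model due to
Defant~\cite{Def}, sites of higher capacity~\cite{AK}, and a version for
interpolation polynomials due to Ben Dali--Williams~\cite{BDW}.

All of these results require $q=1$. The obstruction can be seen in the relation
\begin{equation}\label{eq:cyclic}
F_{(\eta_n,\eta_1,\dots,\eta_{n-1})}(qx_n,x_1,\dots,x_{n-1})
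=q^{\eta_n}F_\eta(x_1,\dots,x_n).
\end{equation}
At $q=1$ it says that the ring has no preferred origin. For other $q$ it
changes one of the rates and does not conserve mass. There are Markov chains
attached to Macdonald polynomials at general $q$, such as those
of~\cite{BC,DR}, but they act on partitions or interlacing arrays and do not
deform these particle systems. One can also run a Metropolis algorithm on
multiline diagrams, but this would work for any weights, and it loses the
PushTASEP. The question is whether the PushTASEP itself has a deformation whose
stationary weights are the polynomials $F_\eta$ for general $q$.

We show that it does. The parameter $q$ measures the transparency of one bond
of the ring, and the dynamics at every other bond is unchanged. The system has
hidden rows, and these influence the visible particles only after a reflection
at that bond. We also show that such hidden variables cannot be avoided in
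general.

Our starting point is the matrix product of~\cite{CdGW}, together with the fact
that the PushTASEP appears at first order when a small spectral parameter is
carried around the ring~\cite{ANP}. We turn the resulting identities into local
random moves by conditional resampling. This idea goes back to~\cite{DF}, and
for the Yang--Baxter equation it is known as bijectivisation~\cite{BP,PS}.
Reversing direction at a rejected step is familiar from lifted Markov
chains~\cite{DHN} and directed-loop algorithms~\cite{SS}. The new point is that
the whole effect of $q$ can be confined to such reversals at a single bond,
leaving the PushTASEP intact elsewhere.

\subsection{Main results}

Fix a partition $\lambda=(\lambda_1,\dots,\lambda_n)$ with
$s:=\lambda_1>0$ and $\lambda_n=0$. Let $m_b$ be the number of parts equal to
$b$, and let $M_r=m_r+\dots+m_s$. We write $\Omega_\lambda$ for the set of
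permutations of $\lambda$. In a configuration $\eta\in\Omega_\lambda$, site $j$
holds a particle of species $\eta_j$, and species $0$ is a vacancy. The
parameters satisfy
\[
x_1,\dots,x_n>0,\qquad 0\le t<1,\qquad 0\le q\le 1,
\]
with the convention $0^0=1$. When $q=1$, only the order of the species matters,
and we assume that $m_1,\dots,m_s$ are all positive.

The \emph{$t$-PushTASEP rule} is the following. A bell at site $j$ rings at
rate $1/x_j$. If the site is occupied, its particle is lifted and travels
clockwise, leaving a vacancy behind. Whenever the travelling particle meets a
smaller species, it settles with probability $1-t$, and the former occupant
travels on in its place. The move ends when a vacancy is filled. At $t=0$ this
is the process of~\cite{AM}. For $t>0$ we allow the vacancy at $j$ to be
refilled after a full turn of the ring, as in the vertex model formulation
of~\cite{ANP}. (It is skipped in~\cite{AMW}, which gives the same stationary
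distribution.)

We call the bond from site $n$ to site $1$ the \emph{seam}. In
Section~\ref{sec:diagrams} we define a set $\hOmega_\lambda$ of multiline
diagrams, each of which has a bottom row in $\Omega_\lambda$. In
Section~\ref{sec:process} we give explicit local rules for a Markov process on
$\hOmega_\lambda$, the \emph{multiline PushTASEP with a seam}.

\begin{thm}\label{thm:main}
The multiline PushTASEP with a seam has the following properties.
\begin{enumerate}
\item[(i)] Site $j$ has a \emph{push bell} and a \emph{silent bell}, each of
rate $1/x_j$. A bell releases a single carrier, which moves by
nearest-neighbour steps until it disappears. The probabilities of these steps
do not depend on $x_1,\dots,x_n$, and they involve $q$ only at the seam.
\item[(ii)] A silent bell does not change the bottom row. A push bell changes
the bottom row by the $t$-PushTASEP rule, whatever the hidden rows contain,
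with one exception. A particle of species $a$ that reaches the seam crosses it
with probability $q^{a-1}$. Otherwise it is reflected, and the rest of the move
depends on the hidden rows.
\item[(iii)] The process is irreducible and positive recurrent. In its
stationary distribution, the bottom row equals $\eta$ with probability
\[
\pi(\eta)=\frac{F_\eta(x_1,\dots,x_n;q,t)}{P_\lambda(x_1,\dots,x_n;q,t)}.
\]
\end{enumerate}
\end{thm}

For example, take $t=0$ and $\eta=(0,1,3,2)$, and ring the push bell at
site~$3$. The $3$ displaces the $2$, which reaches the seam. With probability
$q$ it crosses, and the new configuration is $(2,1,0,3)$.

At $q=1$ nothing is reflected, so the process projects to the $t$-PushTASEP. As
far as we know, multiline processes with this property were previously
available only for $t=0$.

Our second result involves only the bottom row. For $\eta_j>0$, let
$p_j(\eta,\eta')$ be the probability that the push bell at $j$ takes $\eta$ to
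$\eta'$ without a reflection. By part (ii), this is a function of $q$ and $t$
determined by the $t$-PushTASEP rule. Define
\[
G_\eta(x_1,\dots,x_n)=
\frac{\partial}{\partial y}F_{(0,\eta_1,\dots,\eta_n)}(y,x_1,\dots,x_n;q,t)
\Big|_{y=0}.
\]

\begin{thm}\label{thm:master}
For every $\eta\in\Omega_\lambda$,
\begin{equation}\label{eq:master}
\sum_{j:\,\eta_j>0}\frac{F_\eta}{x_j}
-\sum_{\eta'\in\Omega_\lambda}\ \sum_{j:\,\eta'_j>0}
\frac{F_{\eta'}}{x_j}\,p_j(\eta',\eta)
=\frac{1-q}{1-t}\,G_\eta .
\end{equation}
\end{thm}

At $q=1$ this is the master equation of the $t$-PushTASEP. For $q<1$ and
$s\ge2$, it shows that $\pi$ is also stationary for a chain on $\Omega_\lambda$
alone: follow the $t$-PushTASEP rule, and at each reflection restart from the
distribution proportional to $G_\eta$. However, that distribution depends on
the rates. It is natural to look for a rule at the seam which does not.

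A \emph{seam rule} is a family of probability distributions $K(\zeta,a;\cdot)$
on $\Omega_\lambda$ that do not depend on $x_1,\dots,x_n$. Here $a\ge1$ is the
species of a particle arriving at the seam, and $\zeta$ is the configuration it
has left on the ring. A seam rule defines a Markov chain on $\Omega_\lambda$:
each move follows the $t$-PushTASEP rule until it ends or first reaches the
seam, and in the second case its outcome is drawn from $K$. The ordinary
$t$-PushTASEP is of this form.

\begin{thm}\label{thm:nogo}
Let $0<q<1$.
\begin{enumerate}
\item[(a)] Suppose that $s\ge2$, that $\lambda$ has $\ell$ nonzero parts, and
that $n\ge\ell(\ell!+1)$. Then no seam rule has $\pi$ as a stationary
distribution for all $x_1,\dots,x_n$.
\item[(b)] Consider any Markov chain with $H$ states whose rates are
polynomials of degree at most $d$ in $1/x_1,\dots,1/x_n$. Suppose that for all
positive $x_1,\dots,x_n$ it is irreducible, and that a fixed map to
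$\Omega_\lambda$ takes its stationary distribution to $\pi$. Then
\[
d\,(H-1)\ge n\lambda_1-|\lambda| .
\]
\end{enumerate}
\end{thm}

Part (a) already applies to $\lambda=(2,1,0,0,0,0)$. Part (b) makes no
assumption on the form of the moves. It rules out every chain on
$\Omega_\lambda$ driven by site clocks once the labels are far enough apart.
Neither part covers every $\lambda$. In particular, we do not know whether the
hidden rows can be removed for $\lambda=(n-1,\dots,1,0)$ and general $n$.

Section~\ref{sec:diagrams} introduces the diagrams and the identities we need.
In Section~\ref{sec:process} we construct the process and prove
Theorem~\ref{thm:main}. Theorems~\ref{thm:master} and~\ref{thm:nogo} are proved
in Section~\ref{sec:hidden}.

\section{Multiline diagrams}\label{sec:diagrams}

This section recalls the matrix product of~\cite{CdGW} in the language of
queues. We include the derivation because conventions vary.

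\subsection{Columns and their weights}

Let $\cL$ be the set of nonzero parts of $\lambda$. Diagrams have rows
$1,\dots,s$, numbered upwards. A \emph{queue state} $N$ is an array of
nonnegative integers $N(r,b)$, indexed by $b\in\cL$ and $1\le r<b$. We think of
$N(r,b)$ as the number of customers of species $b$ that have left row $r+1$ and
are waiting for a ball in row $r$. We use the conventions $N(r,r)=\infty$ and
$t^\infty=0$, and we set
\[
N(r,{>}b)=\sum_{b'>b}N(r,b'),\qquad
\phi(N)=\sum_{r<b}(b-r)\,N(r,b).
\]

A \emph{column} is a vector $c=(c_1,\dots,c_s)$ with
$c_r\in\{0\}\cup\{b\in\cL:b\ge r\}$. Put $c_{s+1}=0$. A nonzero entry is called
a \emph{ball}, and $|c|$ is the number of balls. The \emph{label} of the column
is $c_1$. The column takes a queue state $N$ to the state $N'$ given by
\begin{equation}\label{eq:queue}
N'(r,b)=N(r,b)+\one[c_{r+1}=b]-\one[c_r=b].
\end{equation}
Its weight is a product over its balls, where a ball $c_r=b$ contributes
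\begin{equation}\label{eq:ball}
\begin{cases}
x\,t^{N(r,>b)} & \text{if } c_{r+1}=b,\\
x\,t^{N(r,>b)}\bigl(1-t^{N(r,b)}\bigr) & \text{if } c_{r+1}<b,\\
0 & \text{if } c_{r+1}>b.
\end{cases}
\end{equation}
Thus a ball is offered to the waiting customers from the strongest downwards,
and each declines with probability $t$. A customer arriving in the same column
never declines.

By \eqref{eq:queue}, a column is determined by $N$, $N'$ and its label. Let
$A_a(x)[N,N']$ be the weight of the column with label $a$ that takes $N$ to
$N'$, or $0$ if there is none. This defines a matrix $A_a(x)$ for each
$a\in\cL\cup\{0\}$, with finitely many nonzero entries in each row and column.

A ball in row $r\ge2$ increases $\phi$ by $1$, and a ball of species $a$ in
row~$1$ decreases it by $a-1$. Hence
\begin{equation}\label{eq:phi}
\phi(N')-\phi(N)=|c|-c_1 .
\end{equation}
Columns with exactly one ball will be our carriers. Their weights are the
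entries of the matrices $C_a$ defined by
\[
A_a(y)=\delta_{a0}I+y\,C_a+O(y^2).
\]
A carrier with label $0$ has its ball in one of the rows $2,\dots,s$.

For example, if $\cL=\{1,2\}$ then a queue state is a single integer $N$, and
\begin{equation}\label{eq:two}
A_0(x)=I+xC_0,\qquad A_1(x)=xC_1,\qquad A_2(x)=xC_2+x^2I,
\end{equation}
where $C_0[N,N+1]=1$, $C_1[N,N]=t^N$ and $C_2[N,N-1]=1-t^N$.

\begin{lem}\label{lem:exchange}
Let $p=(x-y)/(x-ty)$. Then $A_a(x)A_a(y)=A_a(y)A_a(x)$, and for $a>b$,
\begin{align}
A_b(x)A_a(y)&=tp\,A_a(y)A_b(x)+(1-p)\,A_b(y)A_a(x),\label{eq:ex1}\\
A_a(x)A_b(y)&=(1-tp)\,A_a(y)A_b(x)+p\,A_b(y)A_a(x).\label{eq:ex2}
\end{align}
\end{lem}

\begin{proof}
We use the Yang--Baxter equation for the bosonic $L$-matrix,
from~\cite[Section~3]{BW}, which reads as follows. For $0\le i,j\le m$, let
$L_{ij}(x)$ be the matrix indexed by $\NN^m$ whose row $J$ vanishes outside the
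column $J+e_i-e_j$, where $e_0=0$. In that column its entry is
\[
1\ \ (j=0),\qquad x\,t^{J_{>j}}\ \ (i=j\ge1),\qquad
x\,t^{J_{>j}}(1-t^{J_j})\ \ (i<j),\qquad 0\ \ (i>j\ge1),
\]
with $J_{>j}=J_{j+1}+\dots+J_m$. Let $R$ be the matrix on pairs with row sums
$1$ which sends $(i,j)$ to $(j,i)$ with weight $p$ if $i<j$ and weight $tp$ if
$i>j$, and otherwise leaves the pair fixed. Then
\[
\sum_{i',j'}R(i,j;i',j')\,L_{i'a}(x)L_{j'b}(y)
=\sum_{a',b'}L_{ia'}(y)L_{jb'}(x)\,R(a',b';a,b).
\]

By \eqref{eq:ball}, row $r$ of a column has the weights $L_{c_{r+1},c_r}(x)$,
with colours $\{b\in\cL:b\ge r\}$. If $r\in\cL$, the queue of the weakest
colour is sent to infinity, which preserves the identity. Above row $s$ the
pair of labels is $(0,0)$, on which $R$ acts trivially. Moving $R$ down through
the rows gives
\[
A_a(x)A_b(y)=\sum_{a',b'}A_{a'}(y)A_{b'}(x)\,R(a',b';a,b),
\]
which is the claim.
\end{proof}

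\subsection{Diagrams and ASEP polynomials}

A \emph{multiline diagram} is a sequence
$D=(N_0,\eta_1,N_1,\dots,\eta_n,N_n)$, where $\eta\in\Omega_\lambda$ and the
$N_j$ are queue states with $N_n=N_0$. We call $\eta$ its bottom row, and $N_0$
its queue state at the seam. Its weight is
\[
\wt(D)=q^{\phi(N_0)}\prod_{j=1}^nA_{\eta_j}(x_j)[N_{j-1},N_j].
\]
Let $\hOmega_\lambda$ be the set of diagrams of positive weight. For each
$\eta$, the \emph{flat} diagram with every $N_j=0$ has weight
$x^\eta=\prod_jx_j^{\eta_j}$. In it, site $j$ has balls of species $\eta_j$ in
rows $1,\dots,\eta_j$.

With $S$ the diagonal matrix $S[N,N]=q^{\phi(N)}$, the total weight of the
diagrams with bottom row $\eta$ is
\[
\Psi_\eta=\Tr\bigl(S\,A_{\eta_1}(x_1)\cdots A_{\eta_n}(x_n)\bigr).
\]

We recall the characterisation of the ASEP polynomials~\cite{CdGW,CMW}. Let
$s_i$ interchange the $i$th and $(i+1)$st entries or variables, and let
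\[
T_if=tf-\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(f-s_if).
\]
The $F_\eta$ are homogeneous of degree $|\lambda|$ and satisfy
\eqref{eq:cyclic}, together with
\begin{equation}\label{eq:qkz}
T_iF_\eta=F_{s_i\eta}\ \text{ if }\eta_i>\eta_{i+1},\qquad
T_iF_\eta=tF_\eta\ \text{ if }\eta_i=\eta_{i+1}.
\end{equation}
For generic $(q,t)$ these conditions determine the family up to a scalar, which
is fixed by requiring $x^\lambda$ to have coefficient $1$ in $F_\lambda$. The
denominators of the coefficients are products of factors $1-q^it^j$ with
$i,j\ge1$, and $\sum_\eta F_\eta=P_\lambda$.

\begin{prop}\label{prop:trace}
Each $\Psi_\eta$ is finite, and $\Psi_\eta=\kappa F_\eta$ for a constant
$\kappa>0$. The constant is unchanged when a zero part is added to $\lambda$.
\end{prop}

\begin{proof}
Since $N_n=N_0$, equation \eqref{eq:queue} shows that
\begin{equation}\label{eq:conserve}
\text{row $r$ contains exactly $m_b$ balls of species $b$, for each $b\ge r$.}
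\end{equation}
In particular there are $|\lambda|$ balls in all. There are finitely many
choices for the columns. Once they are fixed, the diagram is determined by
$N_0$, and the entries of $N_j-N_0$ are at most $n$ in absolute value. Row $r$
has $M_r-M_b$ balls of species less than $b$, and each of them carries a factor
$t^{N_j(r,b)}$ for some $j$. So the weight is at most a fixed monomial in $x$
times
\[
\prod_{r<b}q^{(b-r)N_0(r,b)}\;t^{(M_r-M_b)\max(N_0(r,b)-n,\,0)}.
\]
This is summable over $N_0$, locally uniformly in the allowed range of $(q,t)$.
(For $q=1$ we use $M_r>M_b$.) Thus $\Psi_\eta$ is a homogeneous polynomial in
$x$ of degree $|\lambda|$, and is continuous in $(q,t)$.

Lemma~\ref{lem:exchange} with $(y,x)=(x_i,x_{i+1})$ gives \eqref{eq:qkz} for
$\Psi$. By \eqref{eq:phi} we have $SA_a(qx)=q^aA_a(x)S$, which gives
\eqref{eq:cyclic}. Hence $\Psi_\eta=\kappa F_\eta$, where $\kappa$ is the
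coefficient of $x^\lambda$ in $\Psi_\lambda$. This holds for generic $(q,t)$,
and therefore for all allowed values by continuity. The flat diagram shows that
$\kappa\ge1$. The last claim follows from $A_0(0)=I$.
\end{proof}

\subsection{Passing a carrier through a site}

Let $\rho(a',b';a,b)$ be the probability that a carrier with label $a'$ and a
site with label $b'$ end up with labels $a$ and $b$ respectively, under the
following rule. The labels are interchanged with probability $1-t$ if $a'>b'$,
and are otherwise kept.

\begin{lem}\label{lem:local}
Write $B_a=(1-t)A_a(x)/x$. For all labels $a,b$,
\begin{equation}\label{eq:forward}
A_b(x)C_a+2\delta_{a0}B_b
=\sum_{a',b'}\rho(a',b';a,b)\,C_{a'}A_{b'}(x)+\delta_{b0}B_a+\delta_{a0}B_b ,
\end{equation}
and
\begin{equation}\label{eq:backward}
A_b(x)C_a+A_a(x)C_b=C_aA_b(x)+C_bA_a(x).
\end{equation}
\end{lem}

\begin{proof}
We have $p=1-(1-t)y/x+O(y^2)$. Taking the coefficient of $y$ in
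Lemma~\ref{lem:exchange} gives $A_a(x)C_a=C_aA_a(x)$ and, for $a>b$,
\begin{align*}
A_b(x)C_a&=t\,C_aA_b(x)+\delta_{b0}B_a,\\
A_a(x)C_b&=(1-t)\,C_aA_b(x)+C_bA_a(x)-\delta_{b0}B_a .
\end{align*}
These are the three cases of \eqref{eq:forward}, according as the carrier label
is equal to, larger than or smaller than the site label. Adding the two
displayed identities gives \eqref{eq:backward}.
\end{proof}

\section{Multiline PushTASEP with a seam}\label{sec:process}

\subsection{Multiline process}

During a move, the system passes through \emph{excited diagrams}. An excited
diagram is a cyclic sequence of $n+1$ columns separated by queue states, with
one column for each site and one for the carrier. The $n+1$ labels form a
permutation of $(\lambda,0)$. The carrier has a \emph{position}
$k\in\{0,\dots,n\}$. For $k\ge1$ it lies immediately after site $k$, and for
$k=0$ it lies immediately before site $1$. The seam separates position $n$ from
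position $0$.

The weight of an excited diagram is defined as for a diagram. The carrier
contributes an entry of $C_a$, where $a$ is its label, and the seam contributes
$q^{\phi(N)}$, where $N$ is the queue state there. We keep only excited
diagrams of positive weight. The carrier also has a direction, clockwise or
anticlockwise, which does not affect the weight.

In the rules below we write $A_b=A_b(1)$. In a step at site $j$, we let $N$ and
$N''$ be the queue states on the outer sides of the block formed by that site
and the carrier (or by the site alone, if there is no carrier yet). Everything
outside the block is unchanged, including $N$ and $N''$.

\smallskip
\noindent\textbf{Sharing step with labels $(b,a)$.}
Give the site the label $b$, and place a clockwise carrier with label $a$ at
position $j$. Choose the queue state $N'$ between them with probability
proportional to
\[
A_b[N,N']\,C_a[N',N''].
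\]
If $a=0$ there is one further outcome, with relative weight
$2(1-t)A_b[N,N'']$. In this outcome no carrier is placed, the site receives the
column with label $b$ from $N$ to $N''$, and the move ends.

\smallskip
The process is defined by four rules. All the steps of a move take place
instantaneously.

\begin{enumerate}
\item[(R1)] \emph{Bells.} The push bell at $j$ performs the sharing step with
labels $(0,\eta_j)$. The silent bell at $j$ performs the sharing step with
labels $(\eta_j,0)$. Each rings at rate $1/x_j$.
\item[(R2)] \emph{Clockwise steps.} A clockwise carrier at position $j-1$, where
$1\le j\le n$, meets site $j$. If its label is larger than that of the site,
the two labels are interchanged with probability $1-t$. The sharing step is
then performed with the resulting labels.
\item[(R3)] \emph{Anticlockwise steps.} An anticlockwise carrier at position
$j\ge1$ moves to position $j-1$. Its new label $a'$, the new label $b'$ of site
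$j$, and the queue state $N'$ between them are chosen with probability
proportional to
\[
C_{a'}[N,N']\,A_{b'}[N',N''],
\]
among the choices in which $(a',b')$ is a rearrangement of the two old labels.
\item[(R4)] \emph{The seam.} A carrier with label $a$ that arrives at the seam
crosses it with the following probability.
\[
\begin{array}{l|cc}
 & a=0 & a\ge1\\ \hline
\text{clockwise, from position $n$ to $0$} & 1 & q^{a-1}\\
\text{anticlockwise, from position $0$ to $n$} & q & 1
\end{array}
\]
Otherwise it stays where it is and reverses direction. Crossing the seam does
not change the cyclic sequence of columns and queue states.
\end{enumerate}

These rules have a simple description in terms of balls. By \eqref{eq:queue},
the outer queue states and the labels determine how many balls of each species
lie in each row of the block. So a step at a site pools at most $s+1$ balls and
decides which one, if any, travels on with the carrier. The probabilities are
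ratios formed from the products \eqref{eq:ball}. A reflected carrier travels
anticlockwise, exchanging balls with the sites, until it is turned round at the
seam with label $0$. From then on the bottom row does not change.

\subsection{Stationary distribution}

\begin{prop}\label{prop:stationary}
The rules are well defined, and every move ends almost surely. The distribution
$\hat\pi(D)=\wt(D)/(\kappa P_\lambda)$ on $\hOmega_\lambda$ is stationary.
\end{prop}

\begin{proof}
Consider the discrete-time chain that performs one step at a time. Its states
are the diagrams and the excited diagrams with a direction. From a diagram it
rings one of the $2n$ bells, chosen with probability proportional to its rate.
Let $\Lambda=2\sum_j1/x_j$, and define a measure by
\[
\mu(D)=(1-t)\Lambda\wt(D),\qquad
\mu(X,\text{clockwise})=\mu(X,\text{anticlockwise})=\wt(X),
\]
for diagrams $D$ and excited diagrams $X$. We show that $\mu$ is invariant, by
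computing the flow into each state. The flow from $D$ through either bell at
$j$ is $(1-t)\wt(D)/x_j$.

\emph{Sharing steps.} Fix a site $j$, labels $(b,a)$, the outer states $N,N''$
and everything outside the block. Let $W$ be the weight of the outside part,
including the factor at the seam. The sharing step with these data can be
reached from (R2), from a push bell if $b=0$, or from a silent bell if $a=0$.
The total flow into it is therefore $W$ times the $[N,N'']$ entry of the right
side of \eqref{eq:forward}, with $x=x_j$.

The terms in the $[N,N'']$ entry of the left side are
$A_b(x_j)[N,N']\,C_a[N',N'']$, one for each $N'$, and
$2\delta_{a0}B_b[N,N'']$. By \eqref{eq:phi}, every nonzero one among them
contains the same power of $x_j$, namely $\phi(N'')-\phi(N)+a+b-1$. So these
terms are proportional to the weights used in the sharing step, and each
outcome receives $W$ times its own term. In particular, the step is well
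defined whenever it can be reached.

It follows that a clockwise excited diagram $X$ with the carrier at position
$j\ge1$ receives flow $\wt(X)$. A diagram $D$ receives $2(1-t)\wt(D)/x_j$ from
site $j$, and the sum over $j$ is $\mu(D)$.

\emph{Anticlockwise steps.} Apply the same argument with \eqref{eq:backward},
fixing the unordered pair of labels. It shows that (R3) is well defined, and
that an anticlockwise excited diagram $X$ with the carrier at a position
$k\le n-1$ receives flow $\wt(X)$.

\emph{The seam.} Let $X$ have a carrier with label $a$ at position $n$, and let
$X'$ be the result of moving it to position $0$. Only the queue state at the
seam is different. A carrier has one ball, so \eqref{eq:phi} gives
\begin{equation}\label{eq:seam}
\wt(X')=q^{a-1}\wt(X)\ \text{ if }a\ge1,\qquad
\wt(X)=q\wt(X')\ \text{ if }a=0 .
\end{equation}
By (R4), the flow across the seam is therefore $f=\min(\wt(X),\wt(X'))$ in each
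direction. The clockwise state $X'$ receives $f$ from a crossing and
$\wt(X')-f$ from a reversal. The anticlockwise state $X$ receives $f$ from a
crossing and $\wt(X)-f$ from a reversal. This covers all the remaining states,
so $\mu$ is invariant.

The measure $\mu$ is finite. Indeed, the total weight of the excited diagrams
with a given position and given labels is the coefficient of $y$ in a trace for
the content $(\lambda,0)$, and this is finite by Proposition~\ref{prop:trace}.
Since $\mu$ is positive on every state, every state is recurrent. So each move
returns to $\hOmega_\lambda$ almost surely, and the chain observed only at its
visits to $\hOmega_\lambda$ preserves the restriction of $\mu$. Our process is
that chain, run at the constant rate $\Lambda$. The normalising constant is
$\sum_\eta\Psi_\eta=\kappa P_\lambda$.
\end{proof}

\subsection{Irreducibility}

The only purpose of the silent bells is to give the following lemma.

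\begin{lem}\label{lem:flatten}
From any diagram, the flat diagram with the same bottom row can be reached
using silent bells.
\end{lem}

\begin{proof}
For a diagram or an excited diagram, let $\Phi\ge0$ be the sum, over the $n$
sites, of the value of $\phi$ on the queue state immediately after the site. A
sharing step that places a carrier with label $0$ decreases $\Phi$ by $1$, by
\eqref{eq:phi}. A sharing step that ends the move does not change $\Phi$, and
neither does a crossing of the seam. A clockwise carrier with label $0$ never
interchanges labels and is never reflected. So a silent bell that succeeds in
placing a carrier leads to a diagram with the same bottom row and a smaller
value of $\Phi$. It remains to show that this is possible in every diagram that
is not flat.

Suppose that $N_i(r-1,b)>0$ for some $1\le i\le n$ and $2\le r\le b$. By
\eqref{eq:conserve}, row $r$ contains a ball of species $b$. Starting at site
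$i$ and going anticlockwise, let $j$ be the first site whose column $c$ has
$c_r=b$. No customer of species $b$ joins queue $r-1$ at the sites after $j$ up
to $i$. Hence $N_j(r-1,b)>0$.

Remove this ball from $c$ and put it in a carrier at position $j$, which then
has label $0$. The two new columns take $N_{j-1}$ to $N_j$ through a state
$N'$. This state is obtained from $N_j$ by subtracting $1$ from the entry
$(r-1,b)$ and, if $b>r$, adding $1$ to the entry $(r,b)$. Apart from a power of
$x_j$, at most two of the factors \eqref{eq:ball} change.

Since $c_{r+1}\le b$, the ball that was moved now contributes
$t^{N_{j-1}(r,>b)}(1-t^{N'(r,b)})$. This is positive, because the power of $t$
was already a factor of the old weight and $N'(r,b)\ge1$. The contribution of a
ball in row $r-1$ changes only if $c_{r-1}=b$. In that case
$N_{j-1}(r-1,b)=N_j(r-1,b)>0$, and the contribution is multiplied by
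$1-t^{N_{j-1}(r-1,b)}>0$. So the silent bell at $j$ has this outcome with
positive probability.
\end{proof}

\subsection{Projection to the bottom row}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) can be read off from the rules. For part (ii), observe that in (R1),
(R2) and (R4) the labels and the direction change with probabilities that do
not involve the queue states. A move cannot end while the carrier has a nonzero
label. Once a clockwise carrier has label $0$, the bottom row does not change
again. So, up to the first reflection, the labels follow the $t$-PushTASEP
rule.

For part (iii), the distribution $\hat\pi$ is stationary and has full support,
so accessibility is a symmetric relation. By Lemma~\ref{lem:flatten}, diagrams
with the same bottom row communicate. By part (ii), the following changes on
consecutive sites of $\{1,\dots,n\}$ have positive probability, for any
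$a,b\ge1$:
\[
(a,0)\to(0,a),\qquad (a,b,0)\to\bigl(0,\max(a,b),\min(a,b)\bigr).
\]
The first change and its reverse move vacancies freely. The second shows that
$(a,b,0)$ and $(b,a,0)$ communicate, so any two consecutive particles can be
interchanged. Hence the process is irreducible, and $\hat\pi$ is its unique
stationary distribution. By Proposition~\ref{prop:trace}, the bottom row equals
$\eta$ with probability $\Psi_\eta/(\kappa P_\lambda)=F_\eta/P_\lambda$.
\end{proof}

\begin{rem}
The state space can be made finite. Record only the columns, and before each
move draw $N_0$ from its conditional distribution under $\hat\pi$. That
distribution does not depend on $x$. The resulting chain still has the same
clocks, the same rule for the bottom row and the same stationary distribution
of the bottom row.
\end{rem}

\begin{rem}
The seam can be spread around the ring. Apply (R4) at every bond $(j,j+1)$,
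with its own parameter $q_j\in(0,1]$, and replace $q^{\phi(N_0)}$ in the weight
by $\prod_{j=1}^nq_j^{\phi(N_j)}$. The proofs are unchanged. Put
$q=q_1\cdots q_n$ and $u_i=q_i\cdots q_{n-1}$. By \eqref{eq:phi}, the
stationary probability of the bottom row $\eta$ is then proportional to
\[
u_1^{-\eta_1}\cdots u_n^{-\eta_n}\,F_\eta(u_1x_1,\dots,u_nx_n;q,t).
\]
Taking all the $q_j$ equal and all the $x_j$ equal gives a rotation-invariant
system.
\end{rem}

\begin{rem}
If $q=t^k$, then $q^{a-1}$ is the probability of passing $k$ particles of each
of the species $1,\dots,a-1$. For $s=2$ this can be taken literally, because
$S=C_1^k$ in \eqref{eq:two}. Take the ordinary $t$-PushTASEP on $n+k$ sites,
with $k$ additional particles of species $1$, and condition its stationary
distribution on the last $k$ sites holding species $1$. The other sites then
have the distribution $\pi$ with $q=t^k$. For $k=1$ the normalising constant is
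the two-column Schur polynomial $P_\lambda(x;t,t)$, of the kind that appears in
the correlation formulas of~\cite{AM}.
\end{rem}

\section{The master equation and the need for hidden rows}\label{sec:hidden}

\subsection{The master equation}

Let $g_k(\zeta,a)$ be the total weight of the excited diagrams in which the
carrier has position $k$ and label $a$, and the sites have labels $\zeta$. By
Proposition~\ref{prop:trace} and \eqref{eq:seam},
\begin{equation}\label{eq:g}
g_0(\eta,0)=\kappa\,G_\eta,\qquad g_n(\eta,0)=q\,\kappa\,G_\eta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
We sum the flow equations for clockwise carriers, from the proof of
Proposition~\ref{prop:stationary}, over the queue states.

A clockwise carrier with a nonzero label comes from a push bell at an occupied
site, or from another such carrier. So the numbers $g_k(\zeta,a)$ with $a\ge1$
solve the flow equations of a finite chain, namely the $t$-PushTASEP cascade
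stopped when it fills a vacancy or is reflected. The input to this chain from
the bell at $j$ in configuration $\eta'$ is $(1-t)\Psi_{\eta'}/x_j$. The
cascade stops almost surely, so these equations have a unique solution. Let
$d_k(\eta)$ be the flow of cascades that fill a vacancy at site $k$ and leave
the configuration $\eta$. It follows that
\[
\sum_{k=1}^nd_k(\eta)
=(1-t)\sum_{\eta'}\sum_{j:\,\eta'_j>0}\frac{\Psi_{\eta'}}{x_j}\,p_j(\eta',\eta).
\]
For carriers with label $0$, equation \eqref{eq:forward} at site $k$ gives
\[
g_k(\eta,0)-g_{k-1}(\eta,0)
=d_k(\eta)-\one[\eta_k>0]\,\frac{(1-t)\Psi_\eta}{x_k}.
\]
Sum this over $k$, use \eqref{eq:g}, and divide by $-(1-t)\kappa$. The result
is \eqref{eq:master}.
\end{proof}

\subsection{Seam rules}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}(a)]
Let $\cE$ be the set of pairs $e=(\zeta,a)$ with which a particle can arrive at
the seam. Choosing the travelling particle and the sites of the other $\ell-1$
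particles gives
\[
|\cE|\le\ell!\binom n{\ell-1}.
\]
Give each configuration $\eta'$ the mass $F_{\eta'}$, and let $E_e(x)$ be the
resulting flow of moves that first reach the seam in state $e$. Let
$K_0(e;\eta)$ be the probability that such a move, continued as in
Theorem~\ref{thm:main}(ii), ends in $\eta$ without a reflection.

Suppose that a seam rule $K$ has stationary distribution $\pi$ for all $x$.
Subtract its master equation from \eqref{eq:master}. The moves that do not
reach the seam cancel, and we obtain
\[
\frac{1-q}{1-t}\,G_\eta(x)
=\sum_{e\in\cE}E_e(x)\bigl(K(e;\eta)-K_0(e;\eta)\bigr).
\]
Neither $K$ nor $K_0$ depends on $x$. So the polynomials $G_\eta$ span a space
of dimension at most $|\cE|$.

We now find $\binom n\ell$ of them that are linearly independent. For each set
$U$ of $\ell$ sites, choose a configuration $\eta^U$ that occupies exactly $U$
and has species $s$ at the site $u=\min U$. Every occupied site has a ball in
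row $1$. So by \eqref{eq:g}, every monomial of $G_{\eta^U}$ involves all the
variables $x_j$ with $j\in U$.

Take the flat diagram with bottom row $\eta^U$, and move the ball in row $s$ of
site $u$ into a carrier at position $0$. As $s\ge2$, the carrier has label $0$,
and the resulting excited diagram has weight $(1-t)x^{\eta^U}/x_u$. This
monomial involves exactly the variables indexed by $U$. It therefore occurs in
$G_{\eta^U}$ and in no $G_{\eta^{U'}}$ with $U'\ne U$, which proves the
independence.

Hence $\binom n\ell\le\ell!\binom n{\ell-1}$, that is,
$n-\ell+1\le\ell\cdot\ell!$. This contradicts the hypothesis on $n$.
\end{proof}

\subsection{Chains with rates of bounded degree}

At $q=1$, the ASEP polynomials acquire common factors as the labels are moved
apart. This is what allows a single chain to serve for all labels in a given
order. The next lemma shows that it does not happen for $0<q<1$.

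\begin{lem}\label{lem:coprime}
If $0<q<1$, the polynomials $F_\eta$ with $\eta\in\Omega_\lambda$ have no
nonconstant common factor.
\end{lem}

\begin{proof}
Let $g$ be their greatest common divisor. Each $F_\eta$ contains the monomial
$x^\eta$, and any site can be vacant, so no variable divides $g$. The $F_\eta$
are positive on the positive orthant, so $x_{i+1}-tx_i$ does not divide $g$
when $t>0$ either.

By Lemma~\ref{lem:exchange}, each $(x_{i+1}-tx_i)\,s_iF_\eta$ is a combination
of the ASEP polynomials with polynomial coefficients. Thus $g$ divides
$(x_{i+1}-tx_i)\,s_ig$, and so it divides $s_ig$. The two have the same degree,
so $g$ is symmetric up to a scalar.

By \eqref{eq:cyclic}, $g(qx_n,x_1,\dots,x_{n-1})$ is a scalar multiple of $g$.
By symmetry, so is $g(x_1,\dots,x_{n-1},qx_n)$. The powers of $q$ are distinct,
so only one power of $x_n$ occurs in $g$. Since $x_n$ does not divide $g$, that
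power is zero, and by symmetry $g$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}(b)]
Put $z_j=1/x_j$ and $\widetilde F_\eta=(z_1\cdots z_n)^sF_\eta$. A column has
at most $s$ balls, so $\widetilde F_\eta$ is a polynomial in $z$. It is
homogeneous of degree $ns-|\lambda|$. It is not divisible by $z_j$ when
$\eta_j=s$, because of the flat diagram. Together with
Lemma~\ref{lem:coprime}, this shows that the $\widetilde F_\eta$ have no
nonconstant common factor.

By the Markov chain tree theorem, the stationary probabilities of the given
chain are proportional to polynomials in $z$ of degree at most $d(H-1)$. Let
$Z_\eta$ be the sum of these polynomials over the states that map to $\eta$. By
assumption, $Z_\eta=h\widetilde F_\eta$ for a nonzero rational function $h$
that does not depend on $\eta$. The denominator of $h$ divides every
$\widetilde F_\eta$, so $h$ is a polynomial. Comparing degrees gives
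$d(H-1)\ge ns-|\lambda|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANP} A.~Aggarwal, M.~Nicoletti and L.~Petrov,
\emph{Colored interacting particle systems on the ring: stationary measures
from Yang--Baxter equation}, arXiv:2309.11865.

\bibitem{AK} A.~Ayyer and A.~Kuniba,
\emph{Multispecies inhomogeneous $t$-PushTASEP with general capacity},
arXiv:2602.17179.

\bibitem{AM} A.~Ayyer and J.~B.~Martin,
\emph{The inhomogeneous multispecies PushTASEP: dynamics and symmetry},
arXiv:2310.09740.

\bibitem{AMW} A.~Ayyer, J.~Martin and L.~Williams,
\emph{The inhomogeneous $t$-PushTASEP and Macdonald polynomials at $q=1$},
arXiv:2403.10485.

\bibitem{BDW} H.~Ben Dali and L.~Williams,
\emph{A probabilistic interpretation for interpolation Macdonald polynomials},
arXiv:2602.13492.

\bibitem{BC} A.~Borodin and I.~Corwin,
\emph{Macdonald processes}, Probab. Theory Related Fields \textbf{158} (2014).

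\bibitem{BW} A.~Borodin and M.~Wheeler,
\emph{Nonsymmetric Macdonald polynomials via integrable vertex models},
Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:1904.06804.

\bibitem{BP} A.~Bufetov and L.~Petrov,
\emph{Yang--Baxter field for spin Hall--Littlewood symmetric functions},
Forum Math. Sigma \textbf{7} (2019).

\bibitem{CdGW} L.~Cantini, J.~de Gier and M.~Wheeler,
\emph{Matrix product formula for Macdonald polynomials},
J. Phys. A \textbf{48} (2015).

\bibitem{CMW} S.~Corteel, O.~Mandelshtam and L.~Williams,
\emph{From multiline queues to Macdonald polynomials via the exclusion
process}, Amer. J. Math. \textbf{144} (2022); arXiv:1811.01024.

\bibitem{Def} C.~Defant,
\emph{Random combinatorial billiards and stoned exclusion processes},
preprint (2024).

\bibitem{DF} P.~Diaconis and J.~A.~Fill,
\emph{Strong stationary times via a new form of duality},
Ann. Probab. \textbf{18} (1990).

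\bibitem{DHN} P.~Diaconis, S.~Holmes and R.~M.~Neal,
\emph{Analysis of a nonreversible Markov chain sampler},
Ann. Appl. Probab. \textbf{10} (2000).

\bibitem{DR} P.~Diaconis and A.~Ram,
\emph{A probabilistic interpretation of the Macdonald polynomials},
Ann. Probab. \textbf{40} (2012).

\bibitem{FM06} P.~A.~Ferrari and J.~B.~Martin,
\emph{Multi-class processes, dual points and $M/M/1$ queues},
Markov Process. Related Fields \textbf{12} (2006).

\bibitem{FM07} P.~A.~Ferrari and J.~B.~Martin,
\emph{Stationary distributions of multi-type totally asymmetric exclusion
processes}, Ann. Probab. \textbf{35} (2007).

\bibitem{Mar} J.~B.~Martin,
\emph{Stationary distributions of the multi-type ASEP},
Electron. J. Probab. \textbf{25} (2020).

\bibitem{PS} L.~Petrov and A.~Saenz,
\emph{Rewriting history in integrable stochastic particle systems},
arXiv:2212.01643.

\bibitem{SS} O.~F.~Sylju{\aa}sen and A.~W.~Sandvik,
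\emph{Quantum Monte Carlo with directed loops},
Phys. Rev. E \textbf{66} (2002).

\end{thebibliography}

\end{document}
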